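\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{condition}[thm]{Condition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\ol}{\overline}
\renewcommand{\S}{\mathbf{S}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}

\title{Directed immersions from a single semicircle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\S^n$, $n\geq 2$, be a closed set without antipodal pairs. We show that every closed parallelizable $n$-manifold has an immersion in $\R^{n+1}$ whose Gauss map misses $X$, provided that $X$ has zero $(n-1)$-dimensional Hausdorff measure or, more generally, has topological dimension at most $n-2$ and misses one great semicircle. Both size bounds are sharp. The proof yields a parametric $h$-principle for directed immersions, under a condition much weaker than those of Gromov and Ghomi.
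\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected oriented manifold of dimension $n\geq 2$. An immersion $f\colon M\to\R^{n+1}$, with Gauss map $G_f\colon M\to\S^n$, is \emph{$A$-directed} if its spherical image $G_f(M)$ lies in the set $A\subset\S^n$. A problem of Gromov, see \cite{ghomi}, is to describe the sets $A$ for which such an immersion exists. Two restrictions are classical. Since every height function on $M$ has a maximum, $A\cup-A=\S^n$. Further, if $A\neq\S^n$, then $TM\simeq G_f^*T\S^n$ is trivial, so $M$ is parallelizable \cite{milnor}. In the other direction, Gromov \cite[p.~186]{gromov} found the following sufficient condition. Here and below a \emph{semicircle} is a closed half of a great circle.

\begin{condition}\label{cond:gromov}
$A$ is open and, for some $p\in\S^n$, every great circle through $p$ has a semicircle in $A$.
\end{condition}

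Under a slightly stronger hypothesis, Ghomi \cite{ghomi} gave explicit $A$-directed immersions of the parallelizable products $M^{n-1}\times\S^1$. His construction applies in particular when $\S^n\smallsetminus A$ is a finite set without antipodal pairs. Both results call for an $(n-1)$-parameter family of semicircles in $A$, whose great circles sweep out the sphere. We show that one semicircle can be enough. Let $\dim$ denote topological dimension, and $\Hm^{k}$ the $k$-dimensional Hausdorff measure.

\begin{thm}\label{thm:omit}
Let $X\subset\S^n$ be closed and nonempty. Suppose that $\Hm^{n-1}(X)=0$ or, more generally, that $\dim X\leq n-2$ and $X$ misses some semicircle. Then $M$ admits a smooth immersion in $\R^{n+1}$ whose Gauss map misses $X$ if and only if $M$ is parallelizable and $X\cap-X=\emptyset$.
\end{thm}

Here $0$ cannot be replaced by any positive bound, nor $n-2$ by $n-1$ (Note \ref{note:sharp}). The theorem covers sets for which Condition \ref{cond:gromov} fails badly: all the semicircles which miss $X$ may be confined to an arbitrarily thin neighborhood of an equator (Note \ref{note:cantor}).

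Theorem \ref{thm:omit}, and the existence statements of Gromov and Ghomi, are cases of one result. To state it, define a \emph{domain over $\S^n$} to be a connected Hausdorff space $E$ with a local homeomorphism $\pi\colon E\to\S^n$. A \emph{section} over $Y\subset\S^n$ is a continuous map $s\colon Y\to E$ with $\pi\circ s=\mathrm{id}_Y$. We say that $E$ \emph{contains} $A$ if there is a section $\iota$ over $A$, and that $E$ is \emph{saturated} if every section over a semicircle extends to a section over the whole great circle.

\begin{condition}\label{cond}
$A$ is nonempty, open and connected, and $\pi\colon E\to\S^n$ is a homeomorphism for every saturated domain $E$ which contains $A$.
\end{condition}

Informally, if we keep completing the semicircles of $A$ to great circles, allowing the result to spread over $\S^n$ in several sheets, then we end up with the sphere. A \emph{formal} $A$-directed immersion is a continuous map $TM\to\R^{n+1}$ which sends each tangent space linearly onto a hyperplane whose positive unit normal lies in $A$.

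\begin{thm}\label{thm:main}
Let $A$ satisfy Condition \ref{cond}, and $M$ be parallelizable. Then every continuous map $M\to\R^{n+1}$ is a uniform limit of smooth $A$-directed immersions. Further, $f\mapsto df$ is a weak homotopy equivalence from the space of smooth $A$-directed immersions of $M$ to the space of formal ones.
\end{thm}

In particular, every continuous map $M\to A$ is homotopic in $A$ to a Gauss map. Theorem \ref{thm:main} also shows that, for arbitrary open sets, the classical restrictions come within a one-dimensional set of being sufficient:

\begin{cor}\label{cor}
Let $A$ be open, and $A\cup-A=\S^n$. Then there is a finite union of great circles $\Gamma$ such that, for any open set $A'\supset A\cup\Gamma$, every closed parallelizable $n$-manifold admits a smooth $A'$-directed immersion.
\end{cor}

Section \ref{sec:examples} gives two criteria for Condition \ref{cond}, and deduces Theorem \ref{thm:omit} and Corollary \ref{cor}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof} by convex integration. The theorem on ample relations \cite{em,gromov} does not apply, as ampleness fails already when $A$ omits just two points. We work instead with a version of Gromov's iterated convex hull extensions \cite{gromov,spring}, whose elements are continuous analogues of the laminates in \cite{ms}; see \cite{mp} for another treatment of nonample relations. The new step is to assemble the homotopy classes of these objects into a saturated domain, in the manner of an envelope of holomorphy.

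Condition \ref{cond} is exactly what this method requires (Note \ref{note:converse}). We have not determined whether it is necessary for a connected open set to direct a closed hypersurface. In particular, we do not know if the spherical image of every closed hypersurface contains a semicircle.

\section{Examples}\label{sec:examples}

We will often use three elementary properties of a domain $E$, over $\S^n$ or over any other connected manifold.
\begin{enumerate}
\item[(a)] Two sections over a connected set coincide if they agree at one point.
\item[(b)] A section over a compact set extends to a neighborhood of that set.
\item[(c)] If there is a global section, then $\pi$ is a homeomorphism.
\end{enumerate}
Indeed the set of agreement in (a), and the image of the section in (c), are open and closed. As for (b), a local homeomorphism into a manifold which is injective on a compact set is injective on a neighborhood of it.

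\begin{prop}\label{prop:gromov}
If $A$ satisfies Condition \ref{cond:gromov}, then a component of $A$ satisfies Condition \ref{cond}.
\end{prop}

\begin{proof}
Let $C$ range over the connected family of great circles through $p$. Any two semicircles of $C$ meet, so those contained in $A$ lie in one component of $A$. Since $A$ is open, this component is locally, and hence globally, independent of $C$. Let $E$ be a saturated domain containing it. Over each $C$ there is a unique section $s_C$ which agrees with $\iota$ on the semicircles in $A\cap C$. Extend $s_C$ to a neighborhood of $C$. The extension agrees with $\iota$ near one of these semicircles, so it restricts to $s_{C'}$ on every nearby circle $C'$. Thus $s_C(x)$ is continuous in $(C,x)$, and $s_C(\pm p)$ do not depend on $C$. Hence the sections $s_C$ combine into a global section.
\end{proof}

For a great circle $C$ and $r>0$, set $T_r:=\{x\in\S^n\mid\dist(x,C)<r\}$.

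\begin{prop}\label{prop:tube}
Let $A$ be open and connected. Suppose that a set $K\subset A$ contains a semicircle $S$ of $C$, that $\inte K\cup-\inte K=\S^n$, and that $K\cap T_r$ is connected for all $r>0$. Then $A$ satisfies Condition \ref{cond}.
\end{prop}

\begin{proof}
Let $E$ be a saturated domain containing $A$. Then $\iota|_S$ extends to $C$, and so to a section $s$ over some $T_r$. If we can take $r>\pi/2$, then $T_r=\S^n$ and we are done. Otherwise, by (a), there is a largest such $r$. Note that $s=\iota$ on the connected set $K\cap T_r$.

Let $x\in\partial T_r$, and choose $y\in C$ orthogonal to $x$. Since
$$
\sin\dist\big(\cos(t)x+\sin(t)y,\,C\big)=|\cos(t)|\sin(r),
$$
the great circle $C'$ through $x$ and $y$ lies in $T_r$ except for $\pm x$. One of these two points, say $x'$, belongs to $\inte K$. So $s$ and $\iota(x')$ define a section over $C'\smallsetminus\{-x'\}$. By saturation and (a) this section extends to $C'$, and then by (b) to a neighborhood of $C'$. Inside that neighborhood choose an open set $U\ni x$ such that $U\cap T_r$ is connected. This is possible because $\partial T_r$ is a smooth hypersurface with $T_r$ on one side if $r<\pi/2$, and has codimension $2$ if $r=\pi/2$. The new section agrees with $s$ on $C'\cap U\cap T_r\neq\emptyset$, and therefore on $U\cap T_r$. It follows that $s$ extends continuously to $\ol{T_r}$, and then by (b) to a larger tube, which is a contradiction.
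\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:omit}]
Necessity was explained in the introduction. For sufficiency we use two facts from dimension theory \cite[Chaps.~IV and VII]{hw}: a set of dimension at most $n-2$ cannot disconnect a connected $n$-manifold, and $\Hm^{n-1}(X)=0$ implies $\dim X\leq n-2$.

If $\Hm^{n-1}(X)=0$, pick $p\notin X\cup-X$. The map from $X$ to $\R\mathrm{P}^{n-1}$ which sends $x$ to the great circle through $p$ and $x$ is Lipschitz, and thus is not onto. So $X$ misses a great circle, and the first hypothesis implies the second. Under the second hypothesis, $A:=\S^n\smallsetminus X$ contains a semicircle and meets every tube $T_r$ in a connected set. Further $A\cup-A=\S^n$, since $X\cap-X=\emptyset$. Now apply Proposition \ref{prop:tube} with $K=A$, and Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix a great circle $C$, and put $d:=\dist(\cdot,C)$. Choose finitely many small closed balls $B_i\subset A$ whose interiors, together with their antipodes, cover $\S^n$, and whose centers $c_i$ satisfy $0<d(c_i)<\pi/2$. Exactly one great circle $C_i$ passes through $c_i$ and meets $C$ orthogonally. Set $\Gamma:=C\cup\bigcup_iC_i$, and $K:=\Gamma\cup\bigcup_iB_i$.

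Each component of $C_i\cap T_r$ meets $C$. Each component of $B_i\cap T_r$ contains a local minimum point $x$ of $d|_{B_i}$, and necessarily $d(x)<\pi/2$. If $x\notin C$, then $x\in\partial B_i$ and $\nabla d(x)$ is normal to $\partial B_i$. The great circle tangent to $\nabla d(x)$ then passes through $c_i$ and is orthogonal to $C$, so $x\in C_i$. Thus $K\cap T_r$ is connected for all $r$. Proposition \ref{prop:tube} and Theorem \ref{thm:main} now apply to the component of $A'$ which contains $K$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $H$ be the Euclidean space of linear maps $\R^n\to\R^{n+1}$, and $V\subset H$ be the set of injective ones. The positive unit normal defines a principal bundle $\nu\colon V\to\S^n$ with the connected group $\mathcal G:=GL^+(n,\R)$. So $R:=\nu^{-1}(A)$ is open and connected. Fix a smooth positive trivialization of $TM$. Then formal $A$-directed immersions are the continuous maps $M\to R$, and $f$ is $A$-directed when $df\colon M\to H$ takes values in $R$. A \emph{principal subspace} of $H$ is an affine subspace
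$$
\{\,L+v\otimes\ell\mid v\in\R^{n+1}\,\},
$$
where $L\in H$, and $\ell\neq0$ is a linear form on $\R^n$. Set $I:=[0,1]$.

\subsection{}\label{subsec:laminates}
We begin by defining the spaces $\Lambda_r$ of \emph{laminates}, and their \emph{barycenter} maps $b\colon\Lambda_r\to H$. Let $\Lambda_0:=R$, with $b$ the inclusion. Let $\Lambda_{r+1}$ consist of the continuous paths $\gamma\colon I\to\Lambda_r$ such that $b\circ\gamma$ lies in some principal subspace, and put
$$
b(\gamma):=\int_0^1b\big(\gamma(t)\big)\,dt.
$$
Thus $\Lambda_r$ is a set of continuous maps $I^r\to R$, and we give it the uniform metric. Identify $\Lambda_r$ with the constant paths in $\Lambda_{r+1}$, and let $\Lambda:=\bigcup_r\Lambda_r$. A continuous map into $\Lambda$ will always mean a continuous map into some $\Lambda_r$. Note that $\Lambda$ is path connected, since $R$ is, and each path $\gamma\in\Lambda_{r+1}$ may be shrunk to $\gamma(0)\in\Lambda_r$.

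The values of a compact family of laminates keep a distance at least $\delta>0$ from $H\smallsetminus R$. We call such a number $\delta$ a \emph{margin} of the family. If $\sigma$ belongs to the family and $D\in H$, $|D|<\delta$, then adding $D$ to all values of $\sigma$ yields a laminate $\sigma+D$ with barycenter $b(\sigma)+D$. We write
$$
\sigma^L:=\sigma+\big(L-b(\sigma)\big)
$$
for the translate with barycenter $L$.

Call two laminates equivalent if they are joined by a path in $\Lambda$ along which $b$ is constant, and let $\hat R$ be the set of classes $[\sigma]$. If $[\sigma^L]=[\tau^L]$, then translating the connecting path gives $[\sigma^{L'}]=[\tau^{L'}]$ for all $L'$ near $L$. So there is a topology on $\hat R$ for which $b\colon\hat R\to H$ is a local homeomorphism, with local inverses $L\mapsto[\sigma^L]$.

If $q\mapsto\sigma_q$ is a continuous map from a manifold to $\Lambda$, then $q\mapsto[\sigma_q]$ is continuous. Indeed, for $q$ near a given point $p$, let $q_t$ be the segment from $q$ to $p$ in a chart. Then
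\begin{equation}\label{eq:join}
t\longmapsto(\sigma_{q_t})^{b(\sigma_q)}
\end{equation}
joins $\sigma_q$ to $(\sigma_p)^{b(\sigma_q)}$ with constant barycenter. In particular $\hat R$ is connected. Conversely, each path $c\colon I\to\hat R$ has a \emph{lift}, by which we mean a path $\gamma$ in $\Lambda$ that runs between prescribed representatives of $c(0)$ and $c(1)$, and whose classes form the set $c(I)$. To find one, subdivide $I$ so that $c=[\sigma_i^{\,b\circ c}]$ on the $i$th piece for some laminate $\sigma_i$, and insert paths of constant barycenter at the ends of the pieces.

\subsection{}
Next we establish a convexity property of $\hat R$.

\begin{lem}\label{lem:fill}
Let $c\colon I\to\hat R$ be a path such that $b\circ c$ lies in a principal subspace. Then $c(I)$ is contained in the image of a section of $b$ over a convex open subset of $H$.
\end{lem}

\begin{proof}
Let $\gamma\colon I\to\Lambda_r$ be a lift of $c$, with margin $\delta$. For measurable functions $\alpha\colon I\to I$ put
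$$
m(\alpha):=\int_0^1b\big(\gamma(\alpha(t))\big)\,dt.
$$
Then $m$ is continuous in the $L^1$ metric. Given $\alpha_0$, $\alpha_1$, let $\alpha_\lambda$ be their concatenation, with $\alpha_0$ linearly reparametrized on $[0,1-\lambda]$ and $\alpha_1$ on $[1-\lambda,1]$. We have
\begin{equation}\label{eq:mix}
m(\alpha_\lambda)=(1-\lambda)m(\alpha_0)+\lambda m(\alpha_1).
\end{equation}
So the image of $m$ is convex, as is its open $\delta$-neighborhood $W$.

For $L\in W$ let $\mathcal A_L$ be the set of continuous functions $\alpha\colon I\to I$ with $|m(\alpha)-L|<\delta$. It is nonempty, as continuous functions are dense in $L^1$. It is also path connected in the uniform metric. Indeed, if $\alpha_0,\alpha_1\in\mathcal A_L$, then by \eqref{eq:mix} the $L^1$-continuous path $\lambda\mapsto\alpha_\lambda$ stays in the $L^1$-open set $\{|m-L|<\delta\}$. So it may be replaced, within that set, by a polygonal path whose vertices are continuous functions.

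Now $\gamma\circ\alpha\in\Lambda_{r+1}$ has barycenter $m(\alpha)$ and margin $\delta$. Hence
$$
s(L):=\big[(\gamma\circ\alpha)^L\big]
$$
is independent of $\alpha\in\mathcal A_L$. Since the same $\alpha$ serves for all nearby $L$, this is a continuous section over $W$. Taking $\alpha\equiv t$ gives $s(b(\gamma(t)))=[\gamma(t)]$.
\end{proof}

It follows that $\hat R$ is Hausdorff. To see this, let $s$, $s'$ be sections over an open ball $B\subset H$ which agree at $L$. If $L'\in B$ and $L'-L$ has rank one, apply Lemma \ref{lem:fill} to the path which runs over the segment $LL'$ from $s(L')$ to $s(L)=s'(L)$, and then on to $s'(L')$. We find that $s(L')=s'(L')$. Any two points of $B$ are joined by a chain of such segments in $B$. So any two sections over $B$ have equal or disjoint images, as required. Thus $\hat R$ is a domain over $H$, and (a)--(c) apply to it.

\subsection{}\label{subsec:trivial}
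Now we use Condition \ref{cond} to show that $b\colon\hat R\to H$ is a homeomorphism.

The group $\mathcal G$ acts on $H$ by composition on the right, preserving $R$ and permuting the principal subspaces. So it acts on $\Lambda$ and on $\hat R$, and $b$ is equivariant. The action on $\hat R$ is continuous, because $(L,g)\mapsto\sigma^Lg$ is a continuous family of laminates. Consider the map
$$
\pi\colon b^{-1}(V)/\mathcal G\longrightarrow V/\mathcal G=\S^n.
$$
If $\zeta\colon U\to V$ is a local section of $\nu$, then $b^{-1}(\nu^{-1}(U))\simeq b^{-1}(\zeta(U))\times\mathcal G$. Hence $\pi$ is a local homeomorphism from a Hausdorff space, and its sections over a set $Y$ correspond to the equivariant sections of $b$ over $\nu^{-1}(Y)$. In particular $L\mapsto[L]$, $L\in R$, gives a section over $A$. Let $E$ be the component of $b^{-1}(V)/\mathcal G$ which contains its image.

We claim that $E$ is saturated. Let $s$ be a section over a semicircle of the great circle $C=\Pi\cap\S^n$, where $\Pi$ is a plane. By (b) we may extend $s$ to a closed arc $J\subset C$ of length greater than $\pi$. Let $\tilde s$ be the corresponding equivariant section. Fix a basis $v_1,\dots,v_{n-1}$ of $\Pi^\perp$. For $w\in\Pi$ let $L_w\in H$ have columns $v_1,\dots,v_{n-1},w^\perp$, where $w\mapsto w^\perp$ is the quarter turn of $\Pi$ for which $\nu(L_w)=w/|w|$ when $w\neq0$. Then $w\mapsto L_w$ is an affine map into a principal subspace. Apply Lemma \ref{lem:fill} to the path $\tilde s(L_w)$, $w\in J$. This yields a section $s'$ which is defined at $L_w$ for all $w$ in the convex hull of $J$, and that hull contains $\epsilon C$ for some $\epsilon\in(0,1)$. For $w\in J$, the equality
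$$
s'(L_{\lambda w})=\tilde s(L_{\lambda w})
$$
holds at $\lambda=1$, and so by (a) for all $\lambda\in[\epsilon,1]$. Thus $w\mapsto s'(L_{\epsilon w})\,\mathcal G$ extends $s$ to $C$, which proves the claim.

By Condition \ref{cond}, $E$ has a global section. So $b$ has a section $s$ over $V$. Let $V_k\subset H$ be the open set of maps of rank at least $k$. We extend $s$ from $V_n=V$ to $V_0=H$ by descending induction. Suppose that $s$ is defined on $V_{k+1}$, and let $L$ have rank $k<n$. Choose a form $\ell$ which does not vanish on $\ker L$, and let $w$ trace a circle about the origin in $L(\R^n)^\perp$, which has dimension at least $2$. Then $L+w\otimes\ell$ traces a circle in $V_{k+1}$ with center $L$. By Lemma \ref{lem:fill} there is a section $s_L$, over a convex open set $W_L\ni L$, which agrees with $s$ on that circle. The closed set $H\smallsetminus V_{k+1}$ is a finite union of submanifolds of codimension at least $2$. So $W_L\cap V_{k+1}$ is connected, and $s_L=s$ there. Since $V_{k+1}$ is dense, the sections $s_L$ also agree with each other where they overlap. Thus $s$ extends to $V_k$. In the end we obtain a global section, and $b$ is a homeomorphism by (c).

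\subsection{}
We can now move the barycenters of a family of laminates at will. This step and the next adapt the two standard steps of convex integration \cite{gromov,spring} to our setting. Let $Q:=M\times\mathbf D^k$, where $\mathbf D^k$ is the closed unit ball of dimension $k\geq0$. All homotopies below are stationary near $\partial Q$.

\begin{lem}\label{lem:move}
Let $\sigma\colon Q\to\Lambda$ and $v\colon Q\to\R^{n+1}$ be continuous, with $v=0$ near $\partial Q$, and let $\ell\neq0$ be a linear form on $\R^n$. Then $\sigma$ is homotopic to a map $\sigma'\colon Q\to\Lambda$ with $b\circ\sigma'=b\circ\sigma+v\otimes\ell$.
\end{lem}

\begin{proof}
Put $L_q:=b(\sigma_q)+v(q)\otimes\ell$, and let $P_q$ be the principal subspace determined by $L_q$ and $\ell$. Let $p\in\supp v$. By Section \ref{subsec:trivial}, the segment from $b(\sigma_p)$ to $L_p$ is the image of a path in $\hat R$ starting at $[\sigma_p]$. Let $\gamma$ be a lift of that path with $\gamma(0)=\sigma_p$. For $q$ near $p$, follow the path \eqref{eq:join} by
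$$
t\longmapsto\gamma(t)+\big(b(\sigma_q)-b(\sigma_p)\big)+t\big(v(q)-v(p)\big)\otimes\ell.
$$
We obtain a path of laminates which depends continuously on $q$, starts at $\sigma_q$, has barycenters in $P_q$, and ends with barycenter $L_q$. Cover $\supp v$ by open sets $U_1,\dots,U_m$, with closures disjoint from $\partial Q$, which carry such families $\gamma_j(q,t)$. On $U_0:=Q\smallsetminus\supp v$ the constant paths $\gamma_0(q,t):=\sigma_q$ have the same properties.

Let $\{\psi_j\}$ be a partition of unity subordinate to $\{U_j\}$, and $\rho_j\colon Q\to I$ be continuous functions supported in $U_j$ with $\rho_j=1$ on $\supp\psi_j$. For each $j$ consider the loop which traverses $t\mapsto\gamma_j(q,\rho_j(q)t)$ forward and then backward, and is constant at $\sigma_q$ if $q\notin U_j$. Let $\omega_q$ be the concatenation of these $m+1$ loops. Then $\omega\colon Q\times I\to\Lambda$ is continuous, $b\circ\omega_q$ lies in $P_q$, and there are fixed times $t_j$ such that $b(\omega_q(t_j))=L_q$ for $q\in\supp\psi_j$.

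Let $\delta$ be a margin of $\omega$. Choose positive continuous probability densities $\mu_j$ on $I$, so concentrated near $t_j$ that
$$
\Big|\int_0^1b\big(\omega_q(t)\big)\mu_j(t)\,dt-b\big(\omega_q(t_j)\big)\Big|<\delta
$$
for all $q$. Let $\alpha_q\colon I\to I$ be the inverse of $t\mapsto\int_0^t\sum_j\psi_j(q)\mu_j$. By a change of variables, the laminate $\omega_q\circ\alpha_q$ has barycenter within $\delta$ of $L_q$. Set $\sigma'_q:=(\omega_q\circ\alpha_q)^{L_q}$. To deform $\sigma'$ to $\sigma$, undo the translation linearly, and then replace $\alpha_q$ by $\lambda\alpha_q$ with $\lambda$ going from $1$ to $0$. Near $\partial Q$ we have $\omega_q\equiv\sigma_q$ and $L_q=b(\sigma_q)$, so nothing moves there.
\end{proof}

\subsection{}
The next lemma lowers the order $r$ of a family of laminates by means of corrugations. Here $d$ denotes the differential along $M$, read in our trivialization of $TM$.

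\begin{lem}\label{lem:corrugate}
Let $\gamma\colon Q\to\Lambda_{r+1}$ be continuous, with values in $\Lambda_r$ near $\partial Q$, and let $\epsilon>0$. Then there is a smooth map $u\colon Q\to\R^{n+1}$, with $|u|<\epsilon$ and $u=0$ near $\partial Q$, such that $\gamma$ is homotopic to a map $\sigma\colon Q\to\Lambda_r$ with $b\circ\sigma=b\circ\gamma+du$.
\end{lem}

\begin{proof}
Put $\beta(q,t):=b(\gamma_q(t))$, and let $\delta$ be a margin of $\gamma$. It is enough to find $u$, and a continuous function $\tau\colon Q\to I$, with
\begin{equation}\label{eq:goal}
\big|b(\gamma_q)+du_q-\beta(q,\tau(q))\big|<\delta.
\end{equation}
For then we may take $\sigma_q$ to be the translate of $\gamma_q(\tau(q))$ with barycenter $b(\gamma_q)+du_q$. The homotopy undoes this translation, and then passes through the laminates $t\mapsto\gamma_q((1-\lambda)\tau(q)+\lambda t)$, $\lambda\in I$.

Set $\eta:=\delta/(\dim Q+2)$. For $p\in Q$, the path $\beta(p,\cdot)$ lies in a principal subspace, given by some form $\ell$. Choose $e\in\R^n$ with $\ell(e)=1$, and a smooth function $\phi\colon Q\to\R$ with $d\phi_p=\ell$. Then for $q$ near $p$,
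\begin{equation}\label{eq:almost}
\big|D-D(e)\otimes d\phi_q\big|<\eta\quad\text{whenever}\quad D=\beta(q,t)-\beta(q,t'),
\end{equation}
since the left side vanishes at $q=p$. Passing to a refinement, we obtain an open cover $U_1,\dots,U_m$ of $Q$, of multiplicity at most $\dim Q+1$, such that \eqref{eq:almost} holds on $U_j$ for some $e_j$ and $\phi_j$. Choose continuous functions $\rho_j\colon Q\to I$ supported in $U_j$ with $\max_j\rho_j\equiv1$.

Let $\kappa(\theta):=2\dist(\theta,\Z)$. This function carries Lebesgue measure on any interval of length one to Lebesgue measure on $I$. With numbers $N_j$ to be chosen successively, define $\alpha_0(q,t):=t$, and
$$
\alpha_j(q,t):=\alpha_{j-1}\Big(q,\kappa\big(N_j\phi_j(q)+(1-\rho_j(q))t\big)\Big).
$$
If $\rho_j(q)=1$, then $\alpha_i(q,\cdot)$ is constant for all $i\geq j$. So $\tau(q):=\alpha_m(q,t)$ is independent of $t$. The averages $\beta_j(q):=\int_0^1\beta(q,\alpha_j(q,t))\,dt$ satisfy $\beta_0(q)=b(\gamma_q)$ and $\beta_m(q)=\beta(q,\tau(q))$. Further, $\beta_j(q)-\beta_{j-1}(q)=D_j(q,N_j\phi_j(q))$, where
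$$
D_j(q,\theta):=\int_0^1\beta\Big(q,\alpha_{j-1}\big(q,\kappa(\theta+(1-\rho_j(q))t)\big)\Big)dt-\beta_{j-1}(q).
$$
The continuous map $D_j$ does not depend on $N_j$. It is $1$-periodic in $\theta$, with mean zero by Fubini's theorem, and it vanishes when $q\notin U_j$ or $q$ is near $\partial Q$. Being an average of differences $\beta(q,t)-\beta(q,t')$, it obeys the estimate in \eqref{eq:almost} on $U_j$.

Since its mean vanishes, $D_j(q,\theta)(e_j)$ may be approximated uniformly by $\partial_\theta w_j(q,\theta)$, where $w_j\colon Q\times\R/\Z\to\R^{n+1}$ is smooth and vanishes for $q$ near $\partial Q$. Put
$$
u_j(q):=\frac{1}{N_j}\,w_j\big(q,N_j\phi_j(q)\big).
$$
Then $du_j=\partial_\theta w_j(q,N_j\phi_j(q))\otimes d\phi_j+O(1/N_j)$. So, taking the approximation close enough and then $N_j$ large enough, we have $|u_j|<\epsilon/m$ and
$$
\big|du_j-(\beta_j-\beta_{j-1})(e_j)\otimes d\phi_j\big|<\eta/m.
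$$
Thus $|du_j-(\beta_j-\beta_{j-1})|$ is less than $\eta+\eta/m$ on $U_j$, and less than $\eta/m$ elsewhere. For $u:=\sum_ju_j$ this gives $|du-(\beta_m-\beta_0)|<(\dim Q+2)\eta=\delta$, which is \eqref{eq:goal}.
\end{proof}

\subsection{}
To finish the proof, let $F\colon Q\to R$ be continuous, and $f\colon Q\to\R^{n+1}$ be a family of smooth maps of $M$, continuous in the $C^\infty$ topology, with $df=F$ near $\partial Q$. Write $df-F=\sum_{i=1}^nv_i\otimes\ell_i$, where $\ell_i$ are the coordinate forms. Applying Lemma \ref{lem:move} $n$ times, we deform $F$ to a map $\sigma\colon Q\to\Lambda_r$ with $b\circ\sigma=df$. Applying Lemma \ref{lem:corrugate} $r$ times, we obtain an arbitrarily $C^0$-small smooth map $u$, vanishing near $\partial Q$, such that $d(f+u)$ takes values in $\Lambda_0=R$ and is homotopic to $F$ in $\Lambda$. Evaluation at $(0,\dots,0)$ retracts each space of laminates onto $R$. So $f+u$ is a family of $A$-directed immersions, and $d(f+u)$ is homotopic to $F$ in $R$, relative to $\partial Q$.

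For $k=0$ the maps $F$ and $f$ are unrelated. Taking $F$ constant, and $f$ a smooth approximation of a given continuous map, we obtain the first assertion of the theorem. For any $k$, suppose that we are given a family of $A$-directed immersions over $\partial\mathbf D^k$, and an extension $F$ of their differentials to a formal family over $\mathbf D^k$. After a homotopy which fixes $F$ over $\partial\mathbf D^k$, we may assume that $F$ is radially constant near the boundary. Extending the immersions radially and multiplying by a cutoff function on $\mathbf D^k$ then gives a family $f$ as above. Hence $F$ is homotopic, relative to the boundary, to the differential of a family of $A$-directed immersions. So $f\mapsto df$ is a weak homotopy equivalence. \qed

\section{Notes}

\subsection{}\label{note:sharp}
The size bounds in Theorem \ref{thm:omit} are optimal. Let $B\subset\S^n$ be a small open ball with center $c$, and $X:=\partial B\cup\{-c\}$. Then $X$ has no antipodal pairs, misses a great circle, and has dimension $n-1$, while $\Hm^{n-1}(X)$ is as small as we like. If $G_f(M)$ missed $X$, it would contain $c$, since it omits $-c$. Being connected, it would then lie in $B$. This is impossible, because $B\cup-B\neq\S^n$.

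\subsection{}\label{note:cantor}
Here is a set to which Theorem \ref{thm:omit} applies but Condition \ref{cond:gromov} does not. For large $N$, let $\mathcal F$ be the compact family of semicircles on which $\max|x_{n+1}|\geq2\pi/N$. Since $x_{n+1}$ vanishes somewhere on each semicircle, every member of $\mathcal F$ meets the open set
$$
U_0:=\{\,x\in\S^n\mid\sin(Nx_{n+1})>0\,\}.
$$
Suppose that an open set $U_{k-1}$ meets every member of $\mathcal F$. Cover $\S^n$ by finitely many open balls of radius $1/k$, and delete their boundaries from $U_{k-1}$. This removes only finitely many points from each semicircle, so the remainder still meets every member of $\mathcal F$. By compactness, so does some open set $U_k$ whose closure lies in the remainder. Then $X:=\bigcap_{k\geq1}\ol{U_k}$ is compact and zero-dimensional, and meets every member of $\mathcal F$. As $X\subset U_0$, it has no antipodal pairs and misses the equator $x_{n+1}=0$. So Theorem \ref{thm:omit} applies. Yet all semicircles in $\S^n\smallsetminus X$ lie in the band $|x_{n+1}|<2\pi/N$. In particular Condition \ref{cond:gromov} fails for every $p$, as one sees from a great circle through $p$ and the poles.

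\subsection{}\label{note:converse}
A nonempty connected open set $A$ satisfies Condition \ref{cond} \emph{if and only if} some laminate has barycenter $0$. So the condition is necessary even for corrugating a constant map into an $A$-directed immersion by the procedure of Section \ref{sec:proof}. One implication was proved in Section \ref{subsec:trivial}. For the other, let $E$ be a saturated domain containing $A$. For any great circle $C$, saturation implies that $\pi$ maps each component of $\pi^{-1}(C)$ homeomorphically onto $C$, or onto an open arc of length at most $\pi$.

For $\sigma\in\Lambda_r$, let $B_\sigma\subset H$ be the open ball about $b(\sigma)$ whose radius is the largest margin of $\sigma$. By induction on $r$ we construct continuous maps $h_\sigma\colon B_\sigma\cap V\to E$, with $\pi\circ h_\sigma=\nu$, such that $h_\sigma=h_{\sigma'}$ on their common domain whenever $\sigma'\in\Lambda_r$ is near $\sigma$. That domain is connected, so it suffices to check this equality at one point. For $r=0$ take $h_\sigma:=\iota\circ\nu$.

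Let $\gamma\in\Lambda_{r+1}$ have largest margin $\delta$, and let $\ell$ be a unit form defining a principal subspace which contains $b\circ\gamma$. Given $L\in B_\gamma\cap V$, let $P$ be the parallel subspace through $L$. On $P\cap V$ the map $\nu$ is the normalization of an affine map from $P$ onto the plane of a great circle $C$, and $P\smallsetminus V$ has codimension $2$ in $P$. So
$$
Z:=\big\{\,(t,L')\in I\times(P\cap V)\;\big|\;|L'-b(\gamma(t))|<\delta\,\big\}
$$
is nonempty and connected, and $(t,L')\mapsto h_{\gamma(t)}(L')$ maps $Z$ into one component $\tilde C$ of $\pi^{-1}(C)$. We claim that $\nu(L)\in\pi(\tilde C)$. Indeed, if $\pi(\tilde C)\neq C$, then $P\cap\nu^{-1}(\pi(\tilde C))$ is a convex open subset of $P$. It contains a dense part, and hence all, of the intersection of $P$ with the open $\delta$-ball about each point $b(\gamma(t))$. So it contains the points $b(\gamma(t))+L-b(\gamma)$, and their average $L$. Let $h_\gamma(L)$ be the point of $\tilde C$ over $\nu(L)$. The choice of $\pm\ell$ is free only if $b\circ\gamma$ is constant, and then $h_\gamma=h_{\gamma(0)}$ on $B_\gamma\cap V$ for every choice.

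To check continuity, fix $(t,L')\in Z$ and a compact arc $J\subset\pi(\tilde C)$ containing $\nu(L')$ and $\nu(L)$. By (b), the section over $J$ with values in $\tilde C$ extends to a section $s$ near $J$. If $(\gamma,\ell,L)$ is perturbed slightly, we may perturb $L'$ and $J$ slightly along with it, and $h_{\gamma(t)}(L')=s(\nu(L'))$ remains true by the inductive hypothesis. Hence $h_\gamma(L)=s(\nu(L))$ remains true. So $h_\gamma$ is continuous. It also agrees with $h_{\gamma'}$ for nearby $\gamma'$, since the unit forms belonging to a sequence $\gamma_i\to\gamma$ subconverge to one belonging to $\gamma$. This completes the induction.

Finally, suppose that $b(\sigma)=0$. For small $\epsilon>0$, $h_\sigma$ is defined at $\epsilon L$ for all linear isometric embeddings $L$. These maps form a bundle over $\S^n$ with connected fiber $SO(n)$. So $h_\sigma$ is constant on the fibers, and descends to a global section of $E$. By (c), Condition \ref{cond} holds.

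\end{document}
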